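# Robustness of Symbolic Heaps by Eliminating One Variable at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Katelaan, Matheja, Noll and Zuleger proved that satisfiability, establishment, reachability, garbage-freedom and acyclicity of symbolic heaps are recognized by *heap automata*. Hence these properties can be enforced by refining inductive definitions, and decided with optimal complexity. We give a short proof of this result. It interprets the connectives as operations on finite sets of facts, so that an existential quantifier becomes a local operation on a graph. One automaton then serves for all the properties.

We also prove their decidability theorem for entailment directly, by a small-countermodel argument.

## 1 Introduction

Verification tools based on *separation logic* [11] describe memory by *symbolic heaps*, and data structures by *systems of inductive definitions* (SIDs). When users write these definitions themselves, a tool must find out whether they behave as intended.

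**Robustness properties.** A definition may have no model, leave a variable dangling, produce unreachable cells, or close a cycle. Brotherston et al. [3] settled the complexity of the first question. The absence of dangling variables, called *establishment*, comes from Iosif et al. [7]. Jansen et al. [8] treated all these questions with one automaton model.

**Problem statement.** The main result of [8] has three parts.

1. Every SID can be refined so that exactly the unfoldings accepted by a given heap automaton remain (Theorem 1).
2. Heap automata recognize the robustness properties (Theorem 2).
3. The associated decision problems are ExpTime-complete, and NP- or coNP-complete for bounded arity (Theorem 3).

The first part is a product construction, and the work lies in the second. There, [8] introduces two kinds of small "kernel" formula and proves by induction that they can stand in for an unfolding in every context. It then adds a product scheme, two propagation lemmas, and separate compositionality proofs for establishment, garbage-freedom and acyclicity. Our aim is to do without this machinery.

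**Motivating example: Forgetting a variable.** Consider list segments:

$$\mathtt{sll}(x,y)\Leftarrow \mathrm{emp}:\{x=y\},\qquad \mathtt{sll}(x,y)\Leftarrow \exists u.\ x\mapsto u * \mathtt{sll}(u,y):\{x\neq y\}.$$

We want to describe the second rule without mentioning $u$.

- If the recursive call gives $u=y$, we substitute $y$ for $u$.
- If it gives an arrow $u\to y$, then nothing equates $u$ with another variable. Since $u$ is bound, no context ever will. We can therefore check $u$ now: it is allocated, has a predecessor, and has no loop. We then shorten $x\to u\to y$ to $x\to y$.

These two moves suffice for every SID and all the properties.

**Earlier work.** Summarizing a call by information about its parameters underlies both [3] and [8], and earlier the analysis of hierarchical graphs [9]. Our second move is state elimination [4]. The proof of Theorem 1 is the construction of [8], which goes back to [1]; see also the Filtering Theorem in [5]. We claim no novelty for it.

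For entailment, we adapt the idea of regrouping a tree decomposition so that it alternates only boundedly often between two parts of a graph. It comes from Courcelle and Lagergren [6] and from Bojańczyk and Pilipczuk [2]. Describing partial unfoldings by magic wands follows Matheja et al. [10].

**Contributions.**

- We define the existential quantifier as an operation on sets of facts. Compositionality becomes a syntactic identity that mentions no robustness property. Correctness becomes a statement about one vertex that mentions no context.
- This gives one automaton, one algorithm and one hardness reduction for all the properties. The only nontrivial result we import is the ExpTime-hardness of satisfiability [3], on which [8] also relies.
- Separately, we prove the decidability theorem for entailment from [8], without its requirement that the two formulas be determined. We do not reprove its running-time bounds for entailment.

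**Organization of the paper.** Section 2 fixes notation. Sections 3 and 4 prove the main result. Section 5 treats entailment, and Section 6 concludes.

## 2 Symbolic Heaps

**Syntax.** A *symbolic heap* of *arity* $k$ has free variables $x_1,\dots,x_k$ and the form

$$\varphi=\exists z_1\dots z_n.\ \Sigma * P_1(\mathbf y_1)*\dots*P_m(\mathbf y_m):\Pi .$$

Here $\Sigma$ is a separating conjunction of assertions $u\mapsto(v_1,\dots,v_r)$, written emp if there are none, and $\Pi$ is a finite set of equalities and disequalities. The members of $\Sigma$ and $\Pi$ are the *atoms*. We regard null as a free variable of every formula. It does not count towards the arity, and substitutions fix it. A formula without calls is *reduced*.

For reduced $\tau_1,\dots,\tau_m$ of matching arities, the *replacement* $\varphi[\tau_1,\dots,\tau_m]$ is obtained as follows. Rename the bound variables of each $\tau_i$ apart and append them to the quantifier prefix. Then replace the $i$-th call by the atoms of $\tau_i$, with $\mathbf y_i$ substituted for its free variables.

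**Systems of inductive definitions.** An SID $\Phi$ is a finite set of rules $P\Leftarrow\varphi$ with matching arities. The *unfoldings* of $\varphi$ are defined inductively as the formulas $\varphi[\tau_1,\dots,\tau_m]$, where $\tau_i$ is an unfolding of $P_i$, that is, of the body of a rule for $P_i$. The chosen rules form an *unfolding tree*.

**Semantics.** Values are null and infinitely many *locations*. (The further non-addressable values allowed in [8] can be renamed to unused locations without affecting any formula.) A *heap* is a finite set of *cells* $\ell\mapsto\mathbf v$ whose *addresses* $\ell$ are distinct locations.

A *valuation* of a reduced $\tau$ assigns values to all its variables. It must fix null, satisfy $\Pi$, and send the left-hand sides of the points-to assertions to pairwise distinct locations. It thus determines a heap. This heap, together with the values of the free variables, is a *model* of $\tau$. The models of $\varphi$ are those of its unfoldings.

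**Robustness.** Variables of $\tau$ are *definitely* equal, unequal or allocated if this holds under every valuation. Likewise, $u$ definitely points to $v$ if the cell at $u$ stores $v$ under every valuation. *Reachability* is the transitive closure of this relation. We call $\tau$

- *established* if every variable is definitely allocated or definitely equal to a free variable;
- *garbage-free* if every variable is definitely equal to, or reachable from, a free variable;
- *(weakly) acyclic* if $\tau$ is unsatisfiable or no variable is reachable from itself.

An unsatisfiable formula has all these relations and properties.

**Definition 1.** The *profile* of $\tau$ records its arity and whether it is satisfiable, established, garbage-free and acyclic. It also records definite equality, disequality, allocation and reachability among the free variables.

Each of the sets TRACK, SAT, EST, REACH, GFREE and ACYCLIC of [8] is defined by a condition on the profile.

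## 3 Heap Automata

**Definition 2 ([8]).** A *heap automaton* over a class $\mathcal C$ of symbolic heaps has a finite set of states, a subset of final states, and a decidable set of transitions $q_1\dots q_m\xrightarrow{\varphi}p$, where $\varphi\in\mathcal C$ has $m$ calls. A reduced $\tau$ *has state* $p$ if $\varepsilon\xrightarrow{\tau}p$, and is *accepted* if it has a final state.

We require *compositionality*: for $\varphi\in\mathcal C$ and reduced $\tau_1,\dots,\tau_m\in\mathcal C$, the formula $\varphi[\tau_1,\dots,\tau_m]$ has state $p$ iff there is a transition $q_1\dots q_m\xrightarrow{\varphi}p$ such that each $\tau_i$ has state $q_i$.

In this section $\mathcal C$ is closed under replacement and under renaming predicates, as is implicit in [8]. The formulas of arity at most $\alpha$ form such a class.

**Theorem 1 (Refinement).** *Given a heap automaton over $\mathcal C$ and an SID $\Phi$ with bodies in $\mathcal C$, one can construct an SID with bodies in $\mathcal C$ in which each predicate of $\Phi$ has exactly its accepted unfoldings.*

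*Proof.* For each rule $P\Leftarrow\varphi$ and transition $q_1\dots q_m\xrightarrow{\varphi}p$, let $\varphi'$ call $\langle P_i,q_i\rangle$ in place of $P_i$. Take the rule $\langle P,p\rangle\Leftarrow\varphi'$, and also $P\Leftarrow\varphi'$ if $p$ is final. The unfoldings of $\langle P,p\rangle$ are the unfoldings of $P$ with state $p$. This follows by induction on the height of unfolding trees, the inductive step being compositionality. ∎

Accepted sets are also closed under Boolean operations. Map sets $X_1,\dots,X_m$ of states to the set of all $p$ with $q_1\dots q_m\xrightarrow{\varphi}p$ for some $q_i\in X_i$. This gives a deterministic heap automaton that assigns to $\tau$ the set of all its states. Run two such automata side by side and choose the final states as desired.

Whether a predicate has any unfolding is a finite least-fixed-point computation. So it is decidable whether some, or all, unfoldings are accepted.

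## 4 One Automaton for All Robustness Properties

### 4.1 An Algebra of Facts

A *fact* is one of

$$u=v,\qquad u\neq v,\qquad \mathrm{alloc}(u),\qquad u\to v,\qquad \mathsf{dangling},\qquad \mathsf{garbage},\qquad \mathsf{cycle}.$$

Equalities and disequalities are unordered. Each atom denotes a set of facts. An equality or disequality denotes its singleton, and $u\mapsto(v_1,\dots,v_r)$ denotes

$$\{\mathrm{alloc}(u),\ u\ne\mathrm{null},\ u\to v_1,\ \dots,\ u\to v_r\}.$$

For sets of facts $S$ and $T$, put

$$S*T=S\cup T\cup\{u\neq v\mid \mathrm{alloc}(u)\in S,\ \mathrm{alloc}(v)\in T\}.$$

**Definition 3 (Elimination).** Let $z$ be a variable other than null. Let $Y$ be the set of variables $y$ other than $z$ with $(y=z)\in S$.

*Substitution.* If $Y\neq\emptyset$, then $\exists z.S=\bigcup_{y\in Y}S[z:=y]$.

*Bypass.* If $Y=\emptyset$, then $\exists z.S$ consists of the facts of $S$ that do not mention $z$, together with:

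- $u\to v$, whenever $u\to z$ and $z\to v$ are in $S$ and neither $u$ nor $v$ is $z$;
- $\mathrm{null}\ne\mathrm{null}$, if $(z\ne z)\in S$;
- $\mathsf{dangling}$, if $\mathrm{alloc}(z)\notin S$;
- $\mathsf{garbage}$, if $S$ has no fact $u\to z$ with $u$ other than $z$;
- $\mathsf{cycle}$, if $(z\to z)\in S$.

A symbolic heap is now an expression that we can evaluate. Let $A_\varphi$ be the $*$-product of the sets denoted by the atoms of $\varphi$. Given a set $S_i$ over the parameters of each call, define

$$[\![\varphi]\!](S_1,\dots,S_m)=\exists z_1.\cdots\exists z_n.\bigl(A_\varphi*S_1[\mathbf y_1]*\dots*S_m[\mathbf y_m]\bigr),$$

where $S_i[\mathbf y_i]$ substitutes the arguments for the parameters. The result mentions only free variables and does not depend on the names of the bound ones. It is computable in polynomial time, since there are only quadratically many facts over the variables of $\varphi$. For reduced $\tau$ we call $[\![\tau]\!]$ its *summary*.

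**Lemma 1.** $[\![\varphi[\tau_1,\dots,\tau_m]]\!]=[\![\varphi]\!]([\![\tau_1]\!],\dots,[\![\tau_m]\!])$.

*Proof.* The operation $*$ is associative and commutative, has unit $\emptyset$, and commutes with substitutions. Elimination obeys two further laws.

(a) *If a substitution $\sigma$ fixes $z$ and maps nothing else to $z$, then $(\exists z.S)\sigma=\exists z.(S\sigma)$.* Indeed, $\sigma$ maps $Y$, the predecessors of $z$ and the successors of $z$ onto the corresponding sets for $S\sigma$. It also preserves the outcomes of the four tests.

(b) *If $z$ does not occur in $T$, then $(\exists z.S)*T=\exists z.(S*T)$.* The only facts about $z$ that $S*T$ adds to $S$ are $z\neq v$, where $\mathrm{alloc}(z)\in S$ and $\mathrm{alloc}(v)\in T$. A bypass discards them. A substitution turns them into $y\ne v$ for $y\in Y$, which is exactly what the facts $\mathrm{alloc}(y)$ contribute on the left.

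Now expand the right-hand side of the lemma. Use (a) to move each substitution $[\mathbf y_i]$ onto the atoms of $\tau_i$. Use (b) to move the quantifiers of each $\tau_i$ outwards, to just behind those of $\varphi$. The result is the left-hand side. ∎

### 4.2 Reading Off the Profile

Let $S$ be a set of facts over a set $V$ of variables, some of which are designated as free. Its *graph* has as vertices the classes of the equivalence on $V$ generated by the equalities in $S$. Each fact $u\to v$ gives an edge from the class of $u$ to that of $v$. A class is a *root* if it contains a free variable, and *allocated* if it contains some $u$ with $\mathrm{alloc}(u)\in S$.

We call $S$ *inconsistent* if one of its disequalities lies within a class. It then gets the profile of an unsatisfiable formula. Otherwise its profile says "satisfiable", and the other entries are as follows.

| Entry | Condition |
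|---|---|
| $x,y$ equal | they lie in the same class |
| $x,y$ unequal | a disequality joins their classes |
| $x$ allocated | its class is allocated |
| $y$ reachable from $x$ | a nonempty path leads from the class of $x$ to that of $y$ |
| established | $\mathsf{dangling}\notin S$, and every non-root is allocated |
| garbage-free | $\mathsf{garbage}\notin S$, and every non-root is reachable from a root |
| acyclic | $\mathsf{cycle}\notin S$, and the graph has no cycle |

**Lemma 2.** *A reduced $\tau$ has the same profile as the set $A_\tau$ over the variables of $\tau$.*

*Proof.* The valuations of $\tau$ are exactly the assignments that fix null and satisfy the equalities and disequalities of $A_\tau$. If $A_\tau$ is inconsistent, there are none. Otherwise, giving distinct values to distinct classes yields a valuation, which we call *generic*.

Every equality, allocation and pointer shown by the graph holds under all valuations, and no others hold under a generic one. So the graph shows exactly the definite ones. Finally, $x$ and $y$ are definitely unequal iff adding $x=y$ causes inconsistency, that is, iff a disequality joins their classes. ∎

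**Lemma 3.** *If $z$ is not free, then $S$ over $V$ and $\exists z.S$ over $V\setminus\{z\}$ have the same profile.*

*Proof.* A substitution makes the members of $Y$ equal to one another, and replaces each fact by facts about the same classes. So $z$ leaves its class, and nothing else changes.

In a bypass, $\{z\}$ is a class and not a root. A disequality at $z$ lies within a class only if it is $z\neq z$, and it never joins two other classes. The new edges preserve exactly the nonempty-path relation among the other vertices. This settles consistency and the first four rows of the table. For the last three rows, observe:

- All non-roots are allocated iff the remaining ones are and $z$ is.
- All non-roots are reachable from roots iff the remaining ones are and $z$ has a predecessor other than itself.
- There is no cycle iff none remains and $z$ has no loop.

In each case, the bypass adds the corresponding fact exactly when the condition on $z$ fails. ∎

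**Theorem 2.** *For every $\alpha\geq1$ there is a deterministic heap automaton over the formulas of arity at most $\alpha$, with $2^{O(\alpha^2)}$ states and polynomial-time transitions, whose state determines the profile. With suitable final states it accepts any Boolean combination of TRACK, SAT, EST, REACH, GFREE and ACYCLIC.*

*Proof.* A state is an arity $k\le\alpha$ together with a set of facts over $\mathrm{null},x_1,\dots,x_k$. On $\varphi$, states $S_1,\dots,S_m$ of matching arities lead to $[\![\varphi]\!](S_1,\dots,S_m)$. Lemma 1 is compositionality. By Lemmas 2 and 3, $\tau$ and $[\![\tau]\!]$ have the same profile. ∎

### 4.3 Complexity

Given $\Phi$ and $\varphi$, the problem SL-SAT asks whether some unfolding of $\varphi$ is satisfiable. The problems SL-EST, SL-GF and SL-AC ask whether all unfoldings are established, garbage-free or acyclic, respectively. SL-REACH asks whether a given free variable is reachable from another in all unfoldings.

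**Theorem 3.** *All five problems are ExpTime-complete. If arities are bounded by a constant, SL-SAT is in NP and the other four are in coNP. They are complete for these classes for every bound of at least three.*

*Proof.* *Upper bounds.* Let $D$ be the least set of pairs with the following property: if $P\Leftarrow\rho$ is a rule calling $P_1,\dots,P_m$ and all $(P_i,S_i)$ are in $D$, then $(P,[\![\rho]\!](S_1,\dots,S_m))\in D$. By Lemma 1, $D$ pairs each predicate with the summaries of its unfoldings. One more evaluation, of $[\![\varphi]\!]$, gives the summaries of the unfoldings of $\varphi$. Their profiles are read off in polynomial time.

For input size $N$ and maximal predicate arity $\alpha$, there are at most $N\cdot2^{O(\alpha^2)}$ pairs, and each formula has at most $N$ calls. So exhaustive iteration takes exponential time.

If $\alpha$ is fixed, there are polynomially many pairs. Guess a list of them, each justified by a rule and earlier pairs, and guess from it the arguments of $[\![\varphi]\!]$. This certifies in polynomial time that some unfolding is satisfiable, or violates the property in question.

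*Lower bounds.* SL-SAT is ExpTime-hard [3]. For arity three it is NP-hard by reduction from 3-SAT. Represent truth by being non-null, and a clause by a ternary predicate with one rule per literal. Then conjoin the calls and quantify all variables.

For the other four problems, take an instance $(\Phi,\varphi)$ of SL-SAT. Form $\varphi'$ by binding all variables of $\varphi$ and adding two new bound variables $u,v$, two new free variables $x,y$, and the single atom $u\mapsto u$. An unfolding of $\varphi'$ is satisfiable iff the corresponding unfolding of $\varphi$ is.

If it is satisfiable, then $v$ violates establishment and garbage-freedom, $u$ lies on a cycle, and $y$ is not reachable from $x$. If it is unsatisfiable, it has all four properties. So the complement of SL-SAT reduces to each of the four problems. ∎

This completes the proof of the main result.

## 5 Entailment Checking by Small Countermodels

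We write $\varphi\models\psi$ if every model of $\varphi$ is a model of $\psi$. A *renaming* is a permutation of the locations. A reduced formula is *determined* if any two of its models differ by a renaming, and *well-determined* if it is also satisfiable. An SID or a formula with calls has one of these properties, or is established, if all its unfoldings are.

Let $\mathcal C_\alpha$ be the class of formulas whose calls have at most $\alpha$ arguments and which are well-determined for some definition of the called predicates.

**Theorem 4.** *Let $\Phi$ be an established, determined SID with arities at most $\alpha$. Suppose that each predicate $P$ has a heap automaton over $\mathcal C_\alpha$ accepting exactly the well-determined reduced formulas of its arity that entail $P$. Then $\varphi\models\psi$ is decidable for all $\varphi,\psi$ over $\Phi$ with the same free variables.*

That $\Phi$ is determined is a standing assumption in Section 6.2 of [8]. The theorem there does not repeat it, but its proof uses it. We make no claim for SIDs that are merely established.

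We shrink a countermodel by exchanging one part of it for another. The difficulty is that a witness for $\psi$ may lie deep inside that part. Passing it to an automaton as an extra argument could exceed $\alpha$. Lemma 5 avoids this.

### 5.1 Derivations

From now on "value" means non-null value, although tuples may contain null. A heap is *closed over* $B$ if each value it stores is one of its addresses or belongs to $B$.

Suppose a heap satisfies $P(\mathbf a)$ by some unfolding tree. The unfolding is determined, so this model comes from a generic valuation. We call the tree with this valuation a *derivation*.

For a node $t$, let $\mathbf a_t$ be the values of its arguments, and let $g_t$ be the heap contributed by its subtree. A value *occurs at* $t$ if a variable of the rule at $t$ takes it. The node is *large* if $g_t$ has an address outside $\mathbf a_t$.

**Lemma 4.** *Let $t$ be a node of a derivation.*

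1. *A value occurring in the subtree at $t$ is in $\mathbf a_t$ or is an address of $g_t$.*
2. *A value occurring both inside and outside that subtree is in $\mathbf a_t$.*
3. *Let $u$ be a large node in that subtree. A value occurring in the subtree at $t$, at a node outside the subtree at $u$, is in $\mathbf a_u$ or is an address of $g_t\setminus g_u$.*

*Proof.* Item 1 is establishment. For item 2, variables with the same value are linked by a chain of equalities, which can leave the subtree only through an argument.

Suppose $v$ violates item 3. By item 2 it does not occur in the subtree at $u$. So it is not an address of $g_t$, and it lies in $\mathbf a_t$ by item 1. Choose an address $w$ of $g_u$ outside $\mathbf a_u$. By item 2, $w$ occurs only in the subtree at $u$, so no atom involves both $v$ and $w$. Changing $v$ to $w$ therefore gives another valuation of the unfolding at $t$. It allocates a previously unallocated argument, contradicting determinedness. ∎

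### 5.2 Describing One Side of a Model

Take the state sets of the given automata to be disjoint. For a state $q$ and a tuple $\mathbf c$ of length at most $\alpha$, write $g\models q(\mathbf c)$ if $(\mathbf c,g)$ is a model of some reduced formula with state $q$. A *tile* is one of the following.

- A single cell with as many fields as some assertion in $\Phi$ or $\psi$. It is satisfied by that cell alone.
- A wand $q(\mathbf c)\mathrel{-\!\!*}p(\mathbf b)$. It is satisfied by $g$ if $g\uplus g'\models p(\mathbf b)$ for every $g'\models q(\mathbf c)$ disjoint from $g$.

**Lemma 5.** *Let $R$ and $K$ be disjoint heaps closed over a finite set $B$ that contains the values of the free variables of $\psi$. If $R\uplus K\models\psi$, then $R$ satisfies a separating conjunction $E$ of at most $n$ tiles such that $R'\uplus K\models\psi$ for every $R'\models E$ disjoint from $K$. The bound $n$ is computable from $\Phi$, $\psi$ and $|B|$.*

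*Proof.* Colour the cells of $R$ red and those of $K$ black. We cut $R\uplus K$ into boundedly many one-coloured parts, each satisfying a tile, so that the separating conjunction of all tiles implies $\psi$. Then $E$ collects the red tiles.

Add to $B$ the witnesses for the bound variables of $\psi$. The cells of the points-to assertions of $\psi$ are their own tiles. It remains to treat each call $P(\mathbf a)$ of $\psi$. Fix a derivation of its part of the heap. If the root is not large, there are at most $\alpha$ cells, and they too are their own tiles.

Assume the root is large. By Lemma 4(1), each value outside $B$ in the derivation is an address. Give it the colour of its cell. By closedness, it is stored only in cells of that colour. Values in $B$ have no colour.

*Step 1: A bounded tree of pieces.* The *rank* of a large node $t$ is a pair: the number of addresses of $g_t$ in $B$, and the number of distinct red values in $\mathbf a_t$.

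Starting with $t$ the root, choose a lowest large node $u$ of the same rank in the subtree at $t$. Let $X$ consist of $g_u$ and all red cells of $g_t$. Let $\mathbf c$ list, without repetition, the red values of $\mathbf a_t$ and the non-red values of $\mathbf a_u$. Since the ranks agree, $\mathbf c$ has at most $\alpha$ entries.

Form a chain of three *pieces*, each the parent of the next:

$$(g_t,\mathbf a_t),\qquad (X,\mathbf c),\qquad (g_u,\mathbf a_u).$$

Below the last, attach the chains obtained by repeating the construction from each large child of $u$. No rank is used twice along a branch, and there are at most $(|B|+1)(\alpha+1)$ ranks. So the tree of pieces has computably bounded size.

The *layer* of a piece is its heap minus the heaps of its children. In each chain the first layer is black and the second is red. The third consists of the cells of one rule and at most $\alpha$ cells for each child of $u$ that is not large.

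*Step 2: The interfaces suffice.* A value is *named* at a piece if it appears in its tuple, its layer, or a child's tuple. We claim:

> (★) If $(Y,\mathbf d)$ is a child of $(Z,\mathbf b)$, then $Y$ is closed over $\mathbf d$, and every value named at $(Z,\mathbf b)$ is in $\mathbf d$ or is an address of $Z\setminus Y$.

For the children of $(g_u,\mathbf a_u)$, this is Lemma 4(1) and (3). For the two links within a chain, Lemma 4(3) and the equality of ranks give:

> (†) A value appearing in $\mathbf a_t$ or $g_t\setminus g_u$, but not in $\mathbf a_u$, is a coloured address of $g_t\setminus g_u$.

The heap $g_u$ is closed over $\mathbf a_u$ by Lemma 4(1). A value named at $(X,\mathbf c)$ but not in $\mathbf a_u$ is a red value of $\mathbf a_t$ or appears in the red layer. By (†), it is an address of that layer.

A value named at $(g_t,\mathbf a_t)$ but not in $\mathbf c$ is not red, and hence not in $\mathbf a_u$. By (†), it is an address of the black layer.

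Finally, let $v\notin\mathbf c$ be stored in $X$. If $v$ is red, then $v\notin\mathbf a_t$, so $v$ is a red address of $g_t$ and hence an address of $X$. Otherwise $v\notin\mathbf a_u$, and by (†) it is not stored in the red layer. It is therefore stored in $g_u$ and is an address of $g_u$. This proves (★).

*Step 3: Pieces as formulas.* For a piece $(Z,\mathbf b)$, let $\theta$ have a free variable for each entry of $\mathbf b$ and a bound variable for each further named value. It contains a points-to assertion for each cell of the layer, and a call for each child, with that child's tuple as arguments. It also contains all true equalities and disequalities among its variables and null. Define $\tau_Z$ by replacing each call in $\theta$ with the formula $\tau_Y$ of the child. Then $(\mathbf b,Z)$ is a model of $\tau_Z$.

We show by induction that $\tau_Z$ is determined. In any model, after a renaming, the variables of $\theta$ take their intended values. By induction, each child $(Y,\mathbf d)$ contributes a renamed copy of $Y$ with $\mathbf d$ fixed.

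By (★), a named value outside $\mathbf d$ is allocated in the layer or in a sibling of $Y$. In the second case, (★) for that sibling puts the value in the sibling's tuple, so the sibling's copy allocates it too. Either way it is not an address of the copy of $Y$. Thus the addresses of the copies outside their tuples are unnamed and pairwise distinct. By closedness the copies contain no further values, so the model is unique up to renaming.

*Step 4: The tiles.* All the formulas just built lie in $\mathcal C_\alpha$. The formula at the root is well-determined and has a model satisfying $P$, so it is accepted. Compositionality, applied downwards, gives each piece a state, with a final state at the root and a transition $q_1\dots q_m\xrightarrow{\theta}p$ at every piece.

Compositionality in the other direction shows that the layer of $(Z,\mathbf b)$, together with any disjoint heaps satisfying $q_1(\mathbf d_1),\dots,q_m(\mathbf d_m)$, satisfies $p(\mathbf b)$. Here $\mathbf d_1,\dots,\mathbf d_m$ are the children's tuples. In particular, the first two layers of each chain satisfy the wands from their child's state to their own. Use these wands as their tiles, and cut the third layers into single cells.

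By induction up the tree, these tiles together imply $p(\mathbf a)$ for a final state $p$. This implies $P(\mathbf a)$. ∎

### 5.3 Shrinking a Countermodel

The *pattern* of a tuple in a heap says which entries are equal, which are null, and which are addresses. Let $R$ be closed over a tuple $\mathbf b$, and take $n$ from Lemma 5 for sets of size at most $|\mathbf b|$. Fix a length $N$ sufficient to list $\mathbf b$ and the arguments of $n$ tiles.

The *type* of $(R,\mathbf b)$ is the pattern of $\mathbf b$ together with a set of pairs $(E,\pi)$, where $E$ is a conjunction of at most $n$ tiles with placeholders for $N$ arguments. The pair belongs to the type if some $N$-tuple $\mathbf w$ extending $\mathbf b$ has pattern $\pi$ in $R$ and $R\models E(\mathbf w)$. Types are invariant under renaming, and their number has a computable bound.

**Lemma 6.** *Let $R,R',K$ be closed over $\mathbf b$, which includes the values of the free variables of $\psi$. Suppose $R$ and $R'$ are disjoint from $K$, and $(R,\mathbf b)$ and $(R',\mathbf b)$ have the same type. Then $R\uplus K\models\psi$ iff $R'\uplus K\models\psi$.*

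*Proof.* Assume $R\uplus K\models\psi$, and take $E(\mathbf w)$ from Lemma 5. Then $R'\models E(\mathbf w')$ for some $\mathbf w'$ extending $\mathbf b$ whose pattern in $R'$ is that of $\mathbf w$ in $R$. Rename $R'$ so that $\mathbf w'$ becomes $\mathbf w$ and all other addresses avoid $K$.

The resulting heap $R''$ satisfies $E(\mathbf w)$. It allocates the same entries of $\mathbf w$ as $R$, so it is disjoint from $K$. Hence $R''\uplus K\models\psi$. By closedness, $R''\uplus K$ and $R'\uplus K$ differ by a renaming that fixes $\mathbf b$. The converse is symmetric. ∎

*Proof of Theorem 4.* Suppose $\varphi\not\models\psi$. Choose a countermodel $h$ whose unfolding tree has as few nodes as possible, and fix a derivation for each call of $\varphi$. Let $\mathbf b_0$ list the values of all variables of $\varphi$. For each node $t$ of these derivations, put $\mathbf b_t=\mathbf a_t\mathbf b_0$. By Lemma 4(1) and (2), both $g_t$ and $h\setminus g_t$ are closed over $\mathbf b_t$.

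Suppose a proper descendant $u$ of $t$ has the same predicate as $t$, and $(g_u,\mathbf b_u)$ has the same type as $(g_t,\mathbf b_t)$. Rename $g_u$ so that $\mathbf b_u$ becomes $\mathbf b_t$ and all other addresses avoid $h\setminus g_t$. The patterns agree, so this copy can replace $g_t$. The result is a model of $\varphi$ with a smaller unfolding tree. By Lemma 6 it is still a countermodel, which is a contradiction.

The height of each derivation is therefore at most the number of predicates times the number of types. Only finitely many unfoldings have this height or less, and each has finitely many models up to renaming.

Finally, $\psi$ can be tested on each such model. There are finitely many splittings of the heap, and finitely many choices of witnesses up to renaming. Each call $P(\mathbf a)$ is decided by a least-fixed-point computation over subheaps and argument tuples. By Lemma 4(1), only tuples drawn from $\mathbf a$, the addresses and null are needed. ∎

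## 6 Conclusion

The robustness results of [8] follow from one elimination rule. The rule commutes with contexts, which gives a heap automaton, and it preserves profiles, which makes that automaton correct for all the properties at once.

For entailment, the number of states of the given automata already bounds the size of a smallest countermodel. We have not tried to optimize that bound.
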